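# Lindblad Equation with Optimal Error Bound for Electromagnetic Dissipation and Decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a charged particle in black-body radiation obeys an explicit, completely positive master equation at all temperatures $T$ down to zero. The potential may be the Coulomb potential, including its singularity and its continuum. In the dipole approximation with a fixed ultraviolet cutoff, the trace-norm error over any fixed number of damping times is of order $\gamma\ln[2+1/(T+\gamma)]$, where $\gamma$ is the radiative friction constant. Already for a free particle, no dynamical semigroup achieves a smaller order. As an application, we prove the exponential decay of the Lyman coherences of hydrogen, with thermal widths that include photoionization, and identify their level shifts.

## I. Introduction

A charged particle with density matrix $\rho$, brought into contact with black-body radiation at $t=0$, is described at later times by

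$$\Phi_t\rho={\rm Tr}_B\big[U_t(\rho\otimes\rho_B)U_t^\dagger\big],\qquad U_t=e^{-iKt},\qquad K=\tfrac12({\bf p}-\lambda{\bf B})^2+V({\bf x})+H_B .\tag{1.1}$$

Here $H_B$ and $\rho_B$ are the Hamiltonian and the thermal state of the free photons, and $\lambda{\bf B}$ is $e/c$ times the vector potential in the dipole approximation. We set $\hbar=k_B=M=1$ and measure frequencies in a fixed atomic unit. The small parameter is the friction constant $\gamma=\lambda^2=e^2/6\pi c^3M$.

The field is Gaussian, so it enters (1.1) only through its correlation function [1]:

$$\langle B_i(t)B_j(0)\rangle=\delta_{ij}C(t),\qquad C(t)=\int\frac{d\omega}{2\pi}S(\omega)e^{-i\omega t},\qquad S(\omega)=\frac{2\omega F^2(\omega)}{1-e^{-\omega/T}} .\tag{1.2}$$

The form factor $F\ge0$ is smooth and even, with $F(0)=1$, and vanishes for $|\omega|\ge\Omega$. The temperature lies in a fixed but arbitrary interval $0\le T\le T_0$. As usual [2], we represent $\rho_B$ by the vacuum $|0\rangle$ of oscillators ${\bf a}(\omega)$ with frequencies of both signs, $|\omega|\le\Omega$. With $g=\sqrt S$,

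$$H_B=\int d\omega\,\omega\,{\bf a}^\dagger{\bf a},\quad N=\int d\omega\,{\bf a}^\dagger{\bf a},\quad {\bf b}(u)=\int\frac{d\omega}{\sqrt{2\pi}}\,g(\omega)e^{-i\omega u}{\bf a}(\omega),\quad {\bf B}={\bf b}(0)+{\bf b}^\dagger(0).\tag{1.3}$$

The potential is any real function in $L^2+L^\infty$, for instance $-1/r$. Let $H={\bf p}^2/2+V$, choose $E_0$ with $h\equiv H+E_0\ge1$, and let ${\cal H}_n$ be the space with norm $\|\psi\|_n=\|h^{n/2}\psi\|$. For $n=1,2$ these norms are equivalent to the Sobolev norms. Together with duality, this gives

$$\|p_j\psi\|_{n-1}\lesssim\|\psi\|_n,\qquad n=-1,0,1,2 .\tag{1.4}$$

The error bound uses no other property of $V$. For the Coulomb potential, (1.4) fails at $n=3$.

Throughout, $\gamma$ is sufficiently small. The constants hidden in $\lesssim$, and a rate $\kappa$ which may increase from line to line, depend only on $V,F,T_0$. Repeated vector indices are summed.

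Haba and Kleinert [3] derived a master equation for this system from a forward–backward path integral. It is a high-temperature expansion, its generator is defined recursively, and its error is not estimated. Later treatments by influence functionals [4] are also without error control.

Rigorous estimates go back to Davies [5] and were sharpened by Merkli [6] for finitely many levels. For dense spectra, a Lindblad equation with jump operators weighted by $\sqrt S$ was introduced in Refs. [7–9]. Nathan and Rudner [8] bounded its error (see also [10]). Recent work gives higher-order equations that are not of Lindblad form [11], and time-uniform bounds in finite dimension [12,13].

These estimates do not apply to (1.1). They need a bounded coupling operator, whereas here it is ${\bf p}$. Those for dense spectra also need a finite moment $\int dt\,|tC(t)|$, which diverges at $T=0$.

Unbounded couplings were treated by Lopatin and Pechen [14] when they commute with $H$ in a weak sense. The closest work is that of Amour and Nourrigat [15], who need no dipole approximation. They bound the remainder of a Markovian equation of motion in Sobolev operator norms, at $T=0$ and without the ${\bf A}^2$ term. Their regularity hypothesis excludes the Coulomb singularity.

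We shall prove that a Lindblad equation of the type of Refs. [7–9] reproduces (1.1) in trace norm, for $t\lesssim1/\gamma$, with an error of order

$$\gamma\ell,\qquad \ell\equiv\ln\Big(2+\frac1{T+\gamma}\Big),\tag{1.5}$$

and that this order is optimal. No condition is imposed on the spectrum of $H$.

The logarithm comes from the memory of the bath. Define

$$k(s)=\int\frac{d\omega}{2\pi}\,g(\omega)e^{i\omega s},\qquad k(-s)=k(s)^*,\qquad \int ds\,k(s)k(s+u)^*=C(u).\tag{1.6}$$

By scaling $\omega$ with $T$, the $n$th derivatives of $g$ and $S$ are $\lesssim(|\omega|+T)^{\nu-n}$, with $\nu=1/2$ and $\nu=1$, respectively. For $|t|\ge1$ their Fourier transforms are estimated as follows.

- If $T|t|\ge1$, three partial integrations give the bound $|t|^{-3}T^{\nu-2}$.
- If $T|t|<1$, we cut the integral smoothly at $|\omega|\sim1/|t|$ and integrate the outer part by parts three times. Both parts are $\lesssim|t|^{-1-\nu}$.

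Hence

$$|k(t)|\lesssim\frac{(1+|t|)^{-3/2}}{1+T|t|},\qquad |C(t)|\lesssim\frac{(1+|t|)^{-2}}{1+T|t|}.\tag{1.7}$$

The first bound also holds for each derivative of $k$. For $r\ge0$ it follows that

$$\Big(\int_{|s|>r}|k|\Big)^2+\int_{|u|>r}|C|+|C(r)|\lesssim q(r)\equiv\frac1{(1+r)(1+Tr)},\tag{1.8}$$

$$q(1/\gamma)\le\gamma,\qquad \int_0^{1/\gamma}dr\,q(r)\lesssim\ell .\tag{1.9}$$

## II. Operator Langevin Equation

For vectors of the full system we write $\|\chi\|_n=\|(h+N)^{n/2}\chi\|$. The velocity is ${\bf v}={\bf p}-\lambda{\bf B}$, and the interaction is $W=K-H-H_B=-\lambda{\bf p}\cdot{\bf B}+\gamma{\bf B}^2/2$. Since ${\bf B}$ is bounded relative to $(N+1)^{1/2}$, Eq. (1.4) gives

$$\|v_j\chi\|_{n-1}\lesssim\|\chi\|_n\ \ (n=1,2),\qquad\|W\chi\|\lesssim\lambda\|\chi\|_2,\qquad|\langle\chi|W|\chi\rangle|\lesssim\lambda\|\chi\|_1^2 .\tag{2.1}$$

Moreover $|H_B|\le\Omega N$. Thus $K+E_0+(\Omega+1)N$ is self-adjoint on the domain of $h+N$ and comparable with $h+N$. Its commutator with $K$ is a multiple of $[W,N]$, which is bounded as a form by $h+N$. By Nelson's commutator theorem [16], $K$ is essentially self-adjoint on that domain.

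To avoid further domain questions, let $P$ project onto $h\le R$. Replace ${\bf p}$ by ${\bf p}^R=P{\bf p}P$ in $W$, in ${\bf v}$, and in the dissipator defined below, and restrict the particle to the range of $P$. All particle operators are then bounded, and $U_t$ preserves the domain of every power of $N$ [17]. The bounds (1.4) and (2.1) hold uniformly in $R$, and so will all estimates derived from them. For $R\to\infty$ the regularized $K$ converges on the above core, so that $U_t$ converges strongly. We work at finite $R$ and drop the superscript.

The Heisenberg equation for ${\bf a}(\omega)$ integrates to

$${\bf a}(\omega)U_t=e^{-i\omega t}U_t\,{\bf a}(\omega)+\frac{i\lambda g(\omega)}{\sqrt{2\pi}}\int_0^tds\,e^{-i\omega(t-s)}U_{t-s}{\bf v}U_s .\tag{2.2}$$

This splits the field into incoming noise and radiation reaction:

$${\bf b}(u)U_t=U_t\,{\bf b}(u+t)+i\lambda\int_0^tds\,C(u+t-s)\,U_{t-s}{\bf v}U_s .\tag{2.3}$$

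Since $H_B$ is not bounded below, the conservation of $K$ alone does not control the energy of the particle. It does, however, reduce this energy to the number of quanta. Write $h=K+E_0-H_B-W$ and absorb the small term $W$ by (2.1). For $\chi_t=U_t\chi$ we obtain

$$\|\chi_t\|_1^2\lesssim\|\chi\|_1^2+\langle\chi_t|N|\chi_t\rangle,\qquad\|\chi_t\|_2\lesssim\|\chi\|_2+\|N\chi_t\| .\tag{2.4}$$

Apply Plancherel's theorem in (2.2) to the function $s\mapsto U_{t-s}{\bf v}\chi_s$. Since $g$ is bounded,

$$\langle\chi_t|N|\chi_t\rangle=\int d\omega\,\|{\bf a}(\omega)\chi_t\|^2\lesssim\|\chi\|_1^2+\gamma\int_0^tds\,\|\chi_s\|_1^2 .$$

Gronwall's inequality now yields

$$\|U_t\chi\|_1\lesssim e^{\kappa\gamma t}\|\chi\|_1 .\tag{2.5}$$

Next let $\Psi_t=U_t(\psi\otimes|0\rangle)$ with $\|\psi\|_2=1$. For this vector the first terms on the right of (2.2) and (2.3) vanish. We use Plancherel's theorem again, this time in the norm $\|\cdot\|_1$. With (2.1) and (2.5),

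$$\|N\Psi_t\|^2=\int d\omega\,\|(N+1)^{1/2}{\bf a}(\omega)\Psi_t\|^2\le\int d\omega\,\|{\bf a}(\omega)\Psi_t\|_1^2\lesssim\gamma\int_0^tds\,e^{2\kappa\gamma(t-s)}\|\Psi_s\|_2^2 .$$

Equation (2.4) and Gronwall's inequality give the first of the following bounds. The second then follows from (2.3) and (2.5), for all real $u$:

$$\|\Psi_t\|_2\lesssim e^{\kappa\gamma t},\qquad\|b_j(u)\Psi_t\|_1\lesssim\lambda e^{\kappa\gamma t}\int_u^\infty|C| .\tag{2.6}$$

To treat two annihilation operators, we insert (2.3) for $b_j(u)\Psi_t$ and use it once more:

$$b_i(0)U_rv_j\Psi_s=U_r\big[v_jb_i(r)-\lambda\delta_{ij}C(r)\big]\Psi_s+i\lambda\int_0^rdr'\,C(r-r')\,U_{r-r'}v_iU_{r'}v_j\Psi_s .$$

By (2.1), (2.5) and (2.6), this vector has norm $\lesssim\lambda e^{\kappa\gamma(r+s)}$. Therefore

$$\|b_i(0)b_j(u)\Psi_t\|\lesssim\gamma\,q(u)\,e^{\kappa\gamma t},\qquad u\ge0 .\tag{2.7}$$

Thus each annihilation operator gains a factor $\lambda$ and costs one derivative.

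## III. Master Equation

Write $X(s)=e^{iHs}Xe^{-iHs}$ for particle operators. We define

$${\bf L}=\int ds\,k(s)\,{\bf p}(s),\qquad\Delta=\int ds\,\varphi(s)Z(s),\qquad\varphi(s)=\frac{\Omega}{\sqrt\pi}e^{-\Omega^2s^2},\tag{3.1}$$

$$Z=\frac1{2i}\int_0^\infty du\,\big[C(u)\,{\bf p}(u)\cdot{\bf p}-C(-u)\,{\bf p}\cdot{\bf p}(u)\big].\tag{3.2}$$

Between energy eigenstates, $\langle f|{\bf L}|i\rangle=g(E_i-E_f)\langle f|{\bf p}|i\rangle$. These are the jump operators of Refs. [7–9]. The average over $\varphi$ leaves the diagonal elements of $Z$ unchanged and makes $\Delta$ regular for singular potentials. With ${\cal L}_0=-i[H,\,\cdot\,]$, the master equation is

$$\partial_t\rho={\cal L}\rho\equiv{\cal L}_0\rho+\gamma{\cal D}\rho,\qquad{\cal D}\rho=-i[\Delta,\rho]+L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}.\tag{3.3}$$

**Theorem.** *Equation (3.3) defines a semigroup $\Lambda_t$ of completely positive, trace-preserving maps. For all sufficiently small $\gamma$, all $0\le T\le T_0$, all $t\ge0$ and every density matrix $\rho$,*

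$$\big\|\Phi_t\rho-\Lambda_t\rho\big\|_{\rm tr}\lesssim\gamma\ell\;e^{\kappa\gamma t}\;{\rm Tr}\,h^4\rho .\tag{3.4}$$

For hydrogen, ${\rm Tr}\,h^4\rho\le E_0^4$ for all superpositions and mixtures of bound states. The estimate is therefore uniform over these, including Rydberg states. It also covers the ionized part of the density matrix.

The relation to Ref. [3] is seen by expanding formally in $1/T$ with $F=1$. Then ${\bf L}\approx\sqrt{2T}\,({\bf p}+i\dot{\bf p}/4T)$, where $\dot{\bf p}=-\nabla V$. Up to a Hamiltonian term, the leading part of $\gamma{\cal D}\rho$ becomes

$$-\gamma T\,[p_j,[p_j,\rho]]-\frac{i\gamma}2[p_j,\{\dot p_j,\rho\}] .$$

These are the decoherence and radiation-damping terms of Haba and Kleinert. Our proof does not use this expansion.

We first construct $\Lambda_t$, by a Lyapunov estimate in the spirit of Ref. [18]. Say that an operator has order $d$ if it maps ${\cal H}_n$ boundedly into ${\cal H}_{n-d}$ for every integer $n$. Suppose that $A$ and all its repeated commutators with $h$ have this bound for two consecutive values of $n$. Then they have it for all $n$, because

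$$hA=Ah+[h,A],\qquad A=hAh^{-1}-[h,A]h^{-1}$$

raise and lower $n$ by two.

Commuting ${\bf L}$ or $\Delta$ with $h$ merely differentiates $k$ or $\varphi$. By (1.4), therefore, $L_j$, $L_j^\dagger$ and their commutators with $h$ have order 1, while $\Delta$ and $[h,\Delta]$ have order 2.

For an integer $m$, the commutator $[h^m,A]$ is a sum of $|m|$ terms $\pm h^i[h,A]h^{m-1-i}$. Hence

$${\cal D}^\dagger h^m=i[\Delta,h^m]+\tfrac12L_j^\dagger[h^m,L_j]+\tfrac12[L_j^\dagger,h^m]L_j$$

has order $2m$, and is bounded as a form by a multiple of $h^m$. At finite $R$ the generator is bounded and of Lindblad form, so $\Lambda_t^\dagger$ is positive and Gronwall's inequality gives

$$\Lambda_t^\dagger(h^m)\le e^{\kappa\gamma t}h^m,\qquad m=-2,\dots,4 .\tag{3.5}$$

To remove $R$, note that ${\bf p}-{\bf p}^R=(1-P){\bf p}+P{\bf p}(1-P)$ has norm $\lesssim R^{-1/2}$ from ${\cal H}_n$ to ${\cal H}_{n-2}$ for $n=0,1,2$. By the same commutator argument, ${\bf L}-{\bf L}^R$ and $\Delta-\Delta^R$ are $O(R^{-1/2})$ as operators of order 2 and 3. For $\sigma\ge0$ and $R\le R'\le\infty$ this implies

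$$\|({\cal D}^R-{\cal D}^{R'})\sigma\|_{\rm tr}\lesssim R^{-1/2}\,{\rm Tr}\,h^4\sigma .\tag{3.6}$$

Duhamel's formula and (3.5) show that $\Lambda_t^R\rho$ converges, locally uniformly in $t$, for $\rho$ of bounded energy. These states are dense, so the limit is a completely positive, trace-preserving semigroup.

The limit inherits the bound (3.5) for $m=4$. By (3.6) it solves (3.3) whenever ${\rm Tr}\,h^4\rho<\infty$. The same Duhamel argument shows that it is the only density-matrix solution with locally bounded fourth moment.

It remains to prove (3.4) uniformly in $R$. The limit $R\to\infty$ then gives it for states of bounded energy, and approximation by such states gives it in general.

## IV. Error Bound

The remainder of a second-order master equation contains four momenta, whereas (2.6) controls only two derivatives of a vector. We shall therefore distribute the derivatives over the two sides of the density matrix. This works for observables with a bounded commutator with $H$, a restriction which we remove at the end.

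Put $|\sigma|_{m,n}=\|h^{m/2}\sigma h^{n/2}\|_{\rm tr}$. For $d=0,\dots,4$ define

$$\|\sigma\|_{(d)}=\inf\Big\{\sum_{m=d-2}^2|\sigma_m|_{m,d-m}\;:\;\sigma=\sum_m\sigma_m\Big\},\qquad\|O\|_*=\max_{m=-2,\dots,2}\|h^{m/2}Oh^{-m/2}\| .\tag{4.1}$$

The norms $\|\cdot\|_{(d)}$ increase with $d$ and are invariant under taking adjoints. For $d\ge1$ all indices in (4.1) lie between $-1$ and $2$, so (1.4) applies. We thus have

$$\|p_j(s)\sigma\|_{(d-1)}+\|\sigma p_j(s)\|_{(d-1)}\lesssim\|\sigma\|_{(d)},\qquad|{\rm Tr}\,O\sigma|\le\|O\|_*\|\sigma\|_{(0)} .\tag{4.2}$$

The semigroup respects the norm $\|\cdot\|_*$. Indeed, a Kraus representation and the Schwarz inequality give

$$|\langle\phi|\Lambda_t^\dagger O|\psi\rangle|\le\|h^{m/2}Oh^{-m/2}\|\;\langle\phi|\Lambda_t^\dagger(h^{-m})|\phi\rangle^{1/2}\langle\psi|\Lambda_t^\dagger(h^m)|\psi\rangle^{1/2},$$

so that, by (3.5),

$$\|\Lambda_t^\dagger O\|_*\le e^{\kappa\gamma t}\|O\|_* .\tag{4.3}$$

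*Elimination of the field.* Let $\varrho=|\Psi_t\rangle\langle\Psi_t|$, with $\Psi_t$ as in Sec. II. For $u\ge0$ consider the first members of a hierarchy of the kind introduced in Ref. [19]:

$$\rho_t={\rm Tr}_B\varrho,\qquad\sigma_j(u)={\rm Tr}_B[b_j(u)\varrho],\qquad\tau_{ij}(u)={\rm Tr}_B\big[b_i(0)b_j(u)\varrho+b_j(u)\varrho\,b_i^\dagger(0)\big].$$

Equations (2.6) and (2.7) bound $|\rho_t|_{2,2}$ and $|\sigma_j|_{1,2}$, and the two parts of $\tau_{ij}$ in $|\cdot|_{0,2}$ and $|\cdot|_{1,1}$. Thus

$$\|\rho_t\|_{(4)}\lesssim e^{\kappa\gamma t},\qquad\|\sigma_j(u)\|_{(3)}\lesssim\lambda q(u)e^{\kappa\gamma t},\qquad\|\tau_{ij}(u)\|_{(2)}\lesssim\gamma q(u)e^{\kappa\gamma t}.\tag{4.4}$$

From $\dot\varrho=-i[K,\varrho]$ and $[{\bf b}(u),K]=i\partial_u{\bf b}(u)-\lambda C(u){\bf v}$ we obtain the exact equations

$$(\partial_t-{\cal L}_0)\rho_t=i\lambda\big[p_j,\sigma_j(0)+\sigma_j^\dagger(0)\big],\tag{4.5}$$

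$$(\partial_t-{\cal L}_0-\partial_u)\sigma_j(u)=i\lambda C(u)p_j\rho_t+r_j(u),\tag{4.6}$$

where

$$r_j(u)=i\lambda[p_i,\tau_{ij}(u)]-i\gamma C(u)\big(\sigma_j(0)+\sigma_j^\dagger(0)\big),\qquad\|r_j(u)\|_{(1)}\lesssim\lambda^3q(u)e^{\kappa\gamma t}.$$

The second term of $r_j$ is the whole explicit effect of the ${\bf A}^2$ interaction. We now introduce

$$\eta_t=i\lambda\int_0^{1/\gamma}du\,[p_j(u),\sigma_j(u)]+{\rm h.c.},\qquad\|\eta_t\|_{(2)}\lesssim\gamma\ell\,e^{\kappa\gamma t}.\tag{4.7}$$

Since ${\cal L}_0{\bf p}(u)=-\partial_u{\bf p}(u)$, Eq. (4.6) implies

$$(\partial_t-{\cal L}_0)[p_j(u),\sigma_j(u)]=\partial_u[p_j(u),\sigma_j(u)]+\big[p_j(u),\,i\lambda C(u)p_j\rho_t+r_j(u)\big].$$

Upon integration, the boundary term at $u=0$ cancels the right-hand side of (4.5). This leaves

$$(\partial_t-{\cal L}_0)(\rho_t+\eta_t)=\gamma{\cal R}\rho_t+\xi_t,\qquad{\cal R}\rho=-\int_0^\infty du\,C(u)[p_j(u),p_j\rho]+{\rm h.c.},\tag{4.8}$$

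with the remainder

$$\xi_t=i\lambda[p_j(1/\gamma),\sigma_j(1/\gamma)]+\gamma\int_{1/\gamma}^\infty du\,C(u)[p_j(u),p_j\rho_t]+i\lambda\int_0^{1/\gamma}du\,[p_j(u),r_j(u)]+{\rm h.c.}$$

By (1.8), (1.9), (4.2) and (4.4), it satisfies $\|\xi_t\|_{(0)}\lesssim\gamma^2\ell\,e^{\kappa\gamma t}$.

*Transformation to Lindblad form.* As in Ref. [8], we connect ${\cal R}$ with ${\cal D}$ by a transformation close to the identity. The estimate used there involves $\int ds\,|s\,k(s)|$, which diverges like a power at $T=0$, so we arrange the terms differently. Define

$$D_{s,s'}\rho=p_j(s)\rho\,p_j(s')-\tfrac12\{p_j(s')p_j(s),\rho\}.$$

Expanding the commutators shows that

$${\cal D}=\iint ds\,ds'\,k(s)k(s')^*D_{s,s'}-i\int ds\,\varphi(s)[Z(s),\,\cdot\,],$$

$${\cal R}=\int_0^\infty du\,\big[C(u)D_{0,u}+C(-u)D_{u,0}\big]-i[Z,\,\cdot\,].\tag{4.9}$$

Let ${\cal A}$ be one of the maps $D_{s,s'}$ or $[Z(s),\cdot\,]$. It lowers the index $d$ of (4.1) by two, with a uniform bound. Shifting all its time arguments by $r$ gives ${\cal A}_r=e^{-r{\cal L}_0}{\cal A}e^{r{\cal L}_0}$, and

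$${\cal A}-{\cal A}_r=\Big[{\cal L}_0,\int_0^rdr'\,{\cal A}_{r'}\Big].\tag{4.10}$$

Three such shifts turn ${\cal D}$ into ${\cal R}$.

1. Shift $D_{s,s'}$ by $-s$ if $|s|<|s'|$, and by $-s'$ otherwise. The result is $D_{0,u}$ or $D_{-u,0}$, where $u=s'-s$. The reflection $(s,s')\to(-s',-s)$ exchanges the two regions and preserves both $u$ and $k(s)k(s')^*$. By (1.6), the double integral becomes $\frac12\int du\,C(u)(D_{0,u}+D_{-u,0})$.
2. For $u>0$ shift $D_{-u,0}$ to $D_{0,u}$, and for $u<0$ shift $D_{0,u}$ to $D_{-u,0}$. This gives the integral in ${\cal R}$.
3. Shift $Z(s)$ to $Z$.

The first shift has length $\min(|s|,|s'|)$. The total absolute weight of all shifts longer than $r$ is therefore at most

$$\Big(\int_{|s|>r}|k|\Big)^2+\int_{|u|>r}|C|+\int_{|s|>r}\varphi\;\lesssim\;q(r).$$

We use (4.10) for the shifts of length at most $1/\gamma$, and keep the longer ones as a remainder ${\cal E}$. The integral of the shift length over the short ones is $\lesssim\int_0^{1/\gamma}q$, and the weight of the long ones is $\lesssim q(1/\gamma)$. With (1.9) we find, for $d=2,3,4$,

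$${\cal R}={\cal D}+[{\cal L}_0,{\cal M}]+{\cal E},\qquad\|{\cal M}\sigma\|_{(d-2)}\lesssim\ell\,\|\sigma\|_{(d)},\qquad\|{\cal E}\sigma\|_{(d-2)}\lesssim\gamma\|\sigma\|_{(d)} .\tag{4.11}$$

Now set $\tilde\rho_t=\rho_t+\eta_t+\gamma{\cal M}\rho_t$, so that $\|\tilde\rho_t-\rho_t\|_{(2)}\lesssim\gamma\ell e^{\kappa\gamma t}$. Equations (4.8) and (4.11) give

$$(\partial_t-{\cal L})\tilde\rho_t=\xi_t+\gamma{\cal E}\rho_t+\gamma{\cal M}(\partial_t-{\cal L}_0)\rho_t-\gamma{\cal D}(\tilde\rho_t-\rho_t).\tag{4.12}$$

By (4.4) and (4.5), $\|(\partial_t-{\cal L}_0)\rho_t\|_{(2)}\lesssim\gamma e^{\kappa\gamma t}$. Every term on the right of (4.12) is thus $\lesssim\gamma^2\ell e^{\kappa\gamma t}$ in the norm $\|\cdot\|_{(0)}$. Duhamel's formula, together with (4.2) and (4.3), yields

$$\big|{\rm Tr}\,O(\Phi_t-\Lambda_t)\rho\big|\lesssim\gamma\ell\,(1+\gamma t)\,e^{\kappa\gamma t}\,\|O\|_*\,|\rho|_{2,2}.\tag{4.13}$$

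We derived this for $\rho=|\psi\rangle\langle\psi|$. It extends to every Hermitian $\rho$ by diagonalizing $h\rho h$.

*Passage to the trace norm.* For an arbitrary observable with $\|O\|\le1$, let $\bar O=\int_0^\infty ds\,e^{-s}O(s)$. Then $\|\bar O\|\le1$ and $i[H,\bar O]=\bar O-O$. This gives $\|h^{\pm1}\bar Oh^{\mp1}\|\le3$ and, by interpolation, $\|\bar O\|_*\le3$. Furthermore ${\rm Tr}\,O\sigma={\rm Tr}\,\bar O(1-{\cal L}_0)\sigma$, and

$$(1-{\cal L}_0)(\Phi_t-\Lambda_t)\rho=(\Phi_t-\Lambda_t)(1-{\cal L}_0)\rho-[{\cal L}_0,\Phi_t]\rho+[{\cal L}_0,\Lambda_t]\rho .\tag{4.14}$$

The first term is covered by (4.13), since $(1-{\cal L}_0)\rho$ is Hermitian and $|(1-{\cal L}_0)\rho|_{2,2}\le3\,{\rm Tr}\,h^4\rho$. The last term equals $-\gamma[{\cal D},\Lambda_t]\rho$. By (3.5) its trace norm is $\lesssim\gamma e^{\kappa\gamma t}\,{\rm Tr}\,h^2\rho$.

For the middle term, take again $\rho=|\psi\rangle\langle\psi|$ with $\|\psi\|_2=1$, and compute $\partial_t\Phi_t\rho$ in two ways. By (4.5) and (2.6), it differs from ${\cal L}_0\Phi_t\rho$ by $O(\gamma e^{\kappa\gamma t})$ in trace norm. Differentiating at the other end of the time interval gives instead

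$$\partial_t\Phi_t\rho=\Phi_t{\cal L}_0\rho-i\,{\rm Tr}_B\,U_t\big[W,|\Psi_0\rangle\langle\Psi_0|\big]U_t^\dagger .\tag{4.15}$$

Here $W\Psi_0=-\lambda b_j^\dagger(0)\chi_j+O(\gamma)$, with $\chi_j=p_j\Psi_0$ and $\|\chi_j\|_1\lesssim1$. The Hermitian conjugate of the Heisenberg form of (2.3), at $u=-t$, gives for any particle operator $O$

$$\langle\Psi_t|OU_tb_j^\dagger(0)\chi_j\rangle=\langle b_j(-t)\Psi_t|OU_t\chi_j\rangle+i\lambda\int_0^tds\,C(s)\langle\Psi_t|OU_{t-s}v_jU_s\chi_j\rangle .$$

By (2.5) and (2.6), this is $\lesssim\lambda e^{\kappa\gamma t}\|O\|$. The last term of (4.15) is therefore also $O(\gamma e^{\kappa\gamma t})$ in trace norm. Hence

$$\|[{\cal L}_0,\Phi_t]\rho\|_{\rm tr}\lesssim\gamma e^{\kappa\gamma t}\,{\rm Tr}\,h^2\rho$$

for pure states and, by linearity, for all states. Pairing (4.14) with $\bar O$ and taking the supremum over $O$ proves (3.4). ∎

The proof carries over to several particles with pair potentials in $L^2+L^\infty$. In the coupling one replaces ${\bf p}$ by $\sum_a(e_a/e){\bf p}_a/M_a$, which still obeys (1.4), and changes the coefficient of ${\bf B}^2$ by a constant. The theorem thus holds for all atoms and molecules in the dipole approximation.

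For a bounded coupling operator and no ${\bf B}^2$ term, all weights and exponentials can be dropped. Then (4.13) bounds the trace-norm error directly by a multiple of $\gamma\ell(1+\gamma t)$. This extends the estimate of Ref. [8] to an Ohmic bath at $T=0$.

## V. Optimality

Limitations of Lindblad equations at order $\gamma$ were pointed out in Ref. [20]. We show that the logarithm is unavoidable as well.

Let $V=0$, and let $\Lambda'_t$ be any semigroup of positive, trace-preserving maps, which may depend on $\gamma$ and $T$. Let $\varepsilon$ be the supremum of $\|\Phi_t\rho-\Lambda'_t\rho\|_{\rm tr}$ over $t\le1/\gamma$ and over states supported in $|{\bf p}|\le1$. Then

$$\varepsilon\gtrsim\gamma\ell .\tag{5.1}$$

Since ${\bf p}$ is conserved, $\Phi_t\rho$ belongs to the same class of states as $\rho$. The semigroup law and the contractivity of $\Lambda'_t$ therefore give

$$\|\Phi_{2t}\rho-\Phi_t\Phi_t\rho\|_{\rm tr}\le3\varepsilon,\qquad 2t\le1/\gamma .\tag{5.2}$$

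The map $\Phi_t$ multiplies the kernel $\rho({\bf p},{\bf p}')$ by the overlap $m_t({\bf p},{\bf p}')$ of two field vectors. Expand these vectors to second order in $\lambda$ in the interaction picture. For $\lambda(1+t)\le1$ the remainder is $O(\lambda^3(1+t)^3)$, because all moments of ${\bf B}$ in the state $|0\rangle$ are finite. The ${\bf B}^2$ term cancels at this order, and we find

$$|m_t|=1-\gamma({\bf p}-{\bf p}')^2J(t)+O\big(\lambda^3(1+t)^3\big),\qquad J(t)=\frac1\pi\int_0^\infty d\omega\,F^2\coth\frac\omega{2T}\,\frac{1-\cos\omega t}{\omega}.\tag{5.3}$$

Fix a pure state of the class and take $t\le\gamma^{-1/8}$. The trace norm dominates the Hilbert–Schmidt norm, and $|m_{2t}-m_t^2|\ge\big||m_{2t}|-|m_t|^2\big|$. So (5.2) implies, with a constant $c_0>0$,

$$\varepsilon\ge c_0\,\gamma\,|J(2t)-2J(t)|-O(\gamma^{9/8}).\tag{5.4}$$

For $1\le t\le2/T$, the vacuum part of $J$ is $\pi^{-1}\ln t+O(1)$ and the thermal part is $O(T^2t^2)$. If $T+\gamma$ is below a small constant, we choose $t=(T+\gamma)^{-1/8}$. Then $2J(t)-J(2t)=\pi^{-1}\ln t+O(1)\gtrsim\ell$.

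Otherwise $\ell$ is bounded, and we choose $t=1/\Omega$. In this case

$$J(2t)-2J(t)=\frac2\pi\int_0^\Omega\frac{d\omega}\omega F^2\coth\frac\omega{2T}\,\cos\omega t\,(1-\cos\omega t)\gtrsim1 .$$

In both cases (5.1) follows. ∎

## VI. Line Width

Let $V=-1/r$ and fix $T$. For a bound state $|i\rangle$ define

$$\Gamma_i=\gamma\langle i|L_j^\dagger L_j|i\rangle=2\gamma\sum_fF^2(\omega_{if})\,|\omega_{if}|^3\,|{\bf x}_{fi}|^2\big[\Theta(\omega_{if})+n(|\omega_{if}|)\big],\qquad\delta E_i=\gamma\langle i|\Delta|i\rangle .\tag{6.1}$$

Here $\omega_{if}=E_i-E_f$, $n(\omega)=1/(e^{\omega/T}-1)$, and the sum includes the integral over the continuum. The step function gives the Weisskopf–Wigner width [21]. The Bose function gives stimulated emission, absorption and photoionization.

This expression is finite for all bound states. In contrast, the first correction in its high-temperature expansion [3] involves $\langle|\nabla V|^2\rangle$, which diverges in $s$ states.

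At $T=0$, exponential decay has been proved by resonance methods [22]. The theorem gives it at any temperature. Let $|1\rangle$ be the ground state, let $|i\rangle=|nlm\rangle$ with $n\ge2$, and put $\omega_0=E_i-E_1$. If ${\rm Tr}\,h^4\rho<\infty$, then as $\gamma\to0$, uniformly for bounded $\gamma t$,

$$\langle i|\Phi_t\rho|1\rangle=\exp\Big[-i(\omega_0+\delta E_i-\delta E_1)t-\tfrac12(\Gamma_i+\Gamma_1)t\Big]\langle i|\rho|1\rangle+o(1).\tag{6.2}$$

By (3.4) it suffices to prove this for $\rho_t=\Lambda_t\rho$. Put $O=|1\rangle\langle i|$ and $\gamma z=i(\delta E_i-\delta E_1)+(\Gamma_i+\Gamma_1)/2$. Then ${\cal D}^\dagger O=-zO+Q$, where $Q$ has finite rank.

The operators $\Delta$ and $L_j^\dagger L_j$ are rotation invariant, hence diagonal in $l,m$ within each shell. Also $\langle1|{\bf L}|1\rangle=0$ by parity. It follows that $P_1QP_n=0$, where $P_n$ projects onto the $n$th shell.

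No other pair of shells has the Bohr frequency $\omega_0$. Indeed $\omega_0\ge3/8$, while the differences between excited levels are below $1/8$. Von Neumann's ergodic theorem in the space of Hilbert–Schmidt operators therefore gives

$$Q_\theta\equiv\frac1\theta\int_0^\theta ds\,e^{i\omega_0s}Q(s)\;\longrightarrow\;P_1QP_n=0,\qquad\theta\to\infty .$$

For $y(t)={\rm Tr}\,O\rho_t$, the master equation yields

$$y(t)-e^{-(i\omega_0+\gamma z)t}y(0)=\gamma\int_0^tds\,e^{-(i\omega_0+\gamma z)(t-s)}\,{\rm Tr}\,Q\rho_s .$$

Divide the integral into intervals of length $\theta$. On each of them $\rho_s$ evolves freely up to $O(\gamma\theta)$, by (3.5), and $e^{\gamma zs}$ is constant up to the same order. The right-hand side is thus $O(\|Q_\theta\|+\gamma\theta)$. The choice $\theta=\gamma^{-1/2}$ proves (6.2).

## VII. Lamb Shift

The shift in (6.2) follows from (3.2) as

$$\delta E_i=\gamma\sum_f|{\bf p}_{fi}|^2\;{\rm P}\!\int\frac{d\omega}{2\pi}\frac{S(\omega)}{\omega_{if}-\omega}.\tag{7.1}$$

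We separate $S$ into its vacuum and thermal parts and set $\delta M=(2\gamma/\pi)\int_0^\infty d\omega\,F^2$. This gives

$$\delta E_i=-\frac{\delta M}2\langle i|{\bf p}^2|i\rangle-\frac\gamma\pi\sum_f\omega_{if}|{\bf p}_{fi}|^2\;{\rm P}\!\int_0^\infty\frac{F^2\,d\omega}{\omega-\omega_{if}}+\frac{2\gamma}\pi\sum_f\omega_{if}|{\bf p}_{fi}|^2\;{\rm P}\!\int_0^\infty\frac{F^2\,\omega\,n(\omega)\,d\omega}{\omega_{if}^2-\omega^2}.\tag{7.2}$$

The first term renormalizes the mass. In the second, the integral is $\ln(\Omega/|\omega_{if}|)+O(1)$ for $|\omega_{if}|\ll\Omega$ and a form factor varying on the scale $\Omega$, which is Bethe's logarithm [23]. The third is the black-body shift [24], up to a constant common to all levels. These expressions are well known. Equation (6.2) shows that they govern the phase of the exact density matrix over the whole lifetime of the coherence.

## VIII. Conclusion

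The dissipation and decoherence of a charge in black-body radiation are described by the Lindblad equation (3.3), with a trace-norm error of order $\gamma\ln[2+1/(T+\gamma)]$ on the radiative time scale. This holds down to $T=0$, for bound and ionized states, and for atoms with point nuclei. The order of the error cannot be lowered by any other semigroup for this class of potentials. For hydrogen, it implies the exponential decay of the Lyman coherences at any temperature.

The result is restricted to the dipole approximation, and its constants depend on the ultraviolet cutoff, which we have not removed. The bound remains small up to a small multiple of the time $\gamma^{-1}\ln(1/\gamma)$. It makes no statement about later times, such as the two-photon lifetime of the $2s$ state.
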